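\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\K}{\mathcal K}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\coh}{\vartriangleleft}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Fn}{Fn}

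\title{Large continuous restrictions and Cohen measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $\kappa$ is measurable and $\lambda<\kappa$, then in a forcing extension $\kappa=2^{\aleph_0}$ is Cohen measurable, and every function is continuous on a set which has at least $\lambda$ points in every non-meagre Borel set. This is best possible: whenever the continuum is Cohen measurable, the statement fails for some $\lambda<2^{\aleph_0}$.
\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Fremlin, Shelah~\cite{Sh} constructed a model in which every function $f\colon 2^\w\to 2^\w$ has a continuous restriction to a non-meagre set. He also observed that after adding continuum many Cohen reals, some function has no uncountable continuous restriction. Greenberg and Shelah~\cite{GS} used this contrast to tell apart two models of the following category version of real-valued measurability.

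\begin{definition}
A \emph{Cohen algebra} is the completion of $\CC(J)=\Fn(J,2)$ for an infinite set $J$. We call $\kappa$ \emph{Cohen measurable} when the quotient of $\mathcal P(\kappa)$ by some $\kappa$-complete ideal is a Cohen algebra.
\end{definition}

From a measurable $\kappa$ with $2^\kappa=\kappa^+$, they forced that $\kappa=2^{\aleph_0}$ is Cohen measurable and that each function has a continuous restriction to a non-meagre set. The sets produced in \cite{Sh} and \cite{GS} have size $\aleph_1$, and the question of larger sets is raised in the introduction of~\cite{Sh}. Size $2^{\aleph_0}$ is ruled out by the theorem of Sierpi\'nski and Zygmund~\cite{SZ}. Since a Cohen measurable continuum is weakly inaccessible, this leaves a wide range of cardinals. We show that each of them can be reached, and reached inside every non-meagre Borel set.

\begin{theorem}\label{thm:main}
Let $\kappa$ be measurable and let $\lambda<\kappa$ be a cardinal of uncountable cofinality. There is a forcing extension, preserving all cardinals $\le\lambda^+$, in which $\kappa=2^{\aleph_0}$ is Cohen measurable and the following hold.
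\begin{enumerate}
\item Every $f\colon 2^\w\to 2^\w$ is continuous on a set which has at least $\lambda$ points in every non-meagre Borel set.
\item If $X\subseteq 2^\w$ has size $2^{\aleph_0}$, then every $f\colon X\to 2^\w$ agrees at $\lambda$ many points with a continuous function from $2^\w$ to $2^\w$.
\item If $\lambda^{\aleph_0}=\lambda$ in the ground model, then some $f\colon 2^\w\to2^\w$ is continuous on no set of size $\lambda^+$.
\end{enumerate}
\end{theorem}

The assumption on $\cf\lambda$ costs nothing in (1) and (2), as $\lambda$ can be increased. Part~(2) implies that there is no Luzin set of size $2^{\aleph_0}$. The consistency of this with a Cohen measurable continuum is due to Kumar and Shelah~\cite{KS}.

One would like a single model which works for all $\lambda<2^{\aleph_0}$. Under Martin's axiom every function does have continuous restrictions of all these sizes, by a theorem of Baldwin~\cite{Ba}. Cohen measurability turns out to forbid this. It also forbids smaller domains in~(2).

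\begin{theorem}\label{thm:limit}
Suppose that $2^{\aleph_0}$ is Cohen measurable.
\begin{enumerate}
\item There are a cardinal $\theta<2^{\aleph_0}$ and a function $f\colon 2^\w\to 2^\w$ which is continuous on no set of size $\theta$, and on no Luzin set of size $\aleph_2$.
\item If $X\subseteq 2^\w$ and $|X|<2^{\aleph_0}$, then some $f\colon X\to 2^\w$ is continuous on no uncountable set.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

We keep the outer frame of \cite{GS}. A finite support iteration $\PP$ of length $\kappa$ is guided by a guessing principle, and the universe is prepared so that $j(\PP)/\PP$ is a Cohen algebra. In \cite{GS}, each step which is not Cohen forcing acts on a sequence of Cohen reals of length $\w_1$. We cannot just lengthen that sequence, because the quotients over its uncountable initial segments would no longer be Cohen algebras. Instead we build each iterand as an increasing union along a coherent ladder, and we force with every partial union at the stage where it appears. The generic object added at the top of the ladder then differs from each of the earlier ones only by a countable forcing.

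We use this twice. Ladders of length $\lambda$ produce generic compact sets which catch $\lambda$ points of a given set. Ladders of length $\w_1$ then pass a continuous function through many of these compact sets.

The long ladders need a sequence $\seq{s_i:i\le\lambda}$ of strictly increasing functions in $\w^\w$ which is increasing under eventual strict domination. We add one by a finite support iteration of Hechler forcing of length $\lambda+1$. This c.c.c.\ forcing is small, so $\kappa$ stays measurable. If $\lambda^{\aleph_0}=\lambda$ then it forces $2^{\aleph_0}=\lambda$. Until Section~\ref{sec:limit}, $V$ denotes the resulting model.

\begin{proposition}\label{prop:main}
There are generic extensions $V_1$, $V_2$ and $V'$ of $V$, with $V_1\subseteq V_2$ and $V_1\subseteq V'$, and a c.c.c.\ forcing $\PP\in V_1$ of size $\kappa$, such that:
\begin{enumerate}
\item $V$ and $V'$ have the same $\lambda^+$-sequences of ordinals, and $V_1$ and $V_2$ have the same $\kappa$-sequences of ordinals;
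\item in $V'$, the completion of $\PP$ is a Cohen algebra;
\item in $V_2^\PP$, $\kappa=2^{\aleph_0}$ is Cohen measurable;
\item in $V_1^\PP$, statements \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} hold.
\end{enumerate}
\end{proposition}

The model for Theorem~\ref{thm:main} is $V_2^\PP$. By (1), and as $|\PP|=\kappa$, it has the same $\kappa$-sequences of ordinals as $V_1^\PP$. So cardinals $\le\lambda^+$ are preserved, and the two models have the same reals and the same sets of reals. Thus (3) and (4) give everything except part (3) of the theorem, which we derive from (2) in Section~\ref{sec:limit}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects facts about Cohen quotients and generic compact sets. In Section~\ref{sec:iter} we state what the preparation provides, define $\PP$, and obtain (1) and (2) of Proposition~\ref{prop:main}. Parts (3) and (4) are proved in Sections~\ref{sec:meas} and~\ref{sec:cont}. The preparation is carried out in Section~\ref{sec:prep}. Section~\ref{sec:limit} contains the upper bounds.

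\section{Preliminaries}\label{sec:prelim}

\subsection{Cohen quotients}

We identify a forcing with its completion when convenient; see \cite{Je} for background. We write $\A\lessdot\B$ if $\A$ is a regular suborder of $\B$. For a suborder, this holds exactly when $\B$ forces that the trace of its generic filter on $\A$ is a generic filter. A chain of suborders is \emph{continuous} if each term with a limit index has the union of the earlier terms as a dense subset. If consecutive terms of a continuous chain are related by $\lessdot$, then so are all its terms.

Let $\A\lessdot\B$. We write $\A\coh\B$ if, for some infinite $J$, the completions of $\B$ and $\A\times\CC(J)$ are isomorphic by a map fixing $\A$. We say that $\B$ is \emph{countable over} $\A$ if there is a countable subset $D$ of the completion of $\B$ such that the non-zero meets $a\wedge d$, for $a\in\A$ and $d\in D$, are dense. Equivalently, $\A$ forces that $\B/\A$ has a countable dense subset. This holds if $\B$ is c.c.c.\ and forces that its extension is obtained from that of $\A$ by adding one Cohen real.

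\begin{lemma}\label{lem:coh}\
\begin{enumerate}
\item The relation $\coh$ is transitive. If $\seq{\A_i:i\le\eta}$ is a continuous chain, $\eta>0$, and $\A_i\coh\A_{i+1}$ for all $i<\eta$, then $\A_0\coh\A_\eta$.
\item If $\B$ is countable over $\A$ and $\B/\A$ is forced to be atomless, then $\A\coh\B$.
\item If $\A'$ is countable over $\A$ and $\A'\coh\B$, then $\A\coh\B$.
\item Suppose that $\A\coh\B\coh\B'$ and $\B$ is c.c.c. If $\A\lessdot\A'\lessdot\B$ and $\A'$ is countable over $\A$, then $\A'\coh\B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take pairwise disjoint sets $J_i$ witnessing $\A_i\coh\A_{i+1}$. Build an increasing sequence of isomorphisms between the completions of $\A_i$ and $\A_0\times\CC(\bigcup_{k<i}J_k)$. At a limit stage, the union of the earlier maps is an isomorphism of dense subalgebras, and so it extends.

(2) All countable atomless forcings have isomorphic completions.

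(3) Over $\A'$ we can write $\B$ as $\A'\times\CC(\w)\times\CC(J)$ with $J$ infinite. By (2), $\A\coh\A'\times\CC(\w)$.

(4) Write $\B$ as $\A\times\CC(J)$. The algebra $\A'$ is generated by $\A$ and a countable set. By the c.c.c., it lies in the completion of $\B_0=\A\times\CC(J_0)$ for some countable $J_0\subseteq J$. Now $\B_0$ is countable over $\A'$ and $\B_0\coh\B'$, so (3) applies.
\end{proof}

\subsection{Generic compact sets}

Let $\X=2^\w\times2^\w$, which we also view as $4^\w$. A \emph{box} is a set $[\s]\times[\tau]$ with $\s,\tau\in2^{<\w}$. For $K\subseteq\X$, $\dom K$ is the projection to the first coordinate, and $K_x$ is the vertical section at $x$. The spaces $\K(\X)$ and $\K(2^\w)$ of non-empty compact sets carry the Vietoris topology. Closed sets and Borel maps are moved between models by their codes.

A point of one of these spaces is \emph{Cohen over} a model $N$ if it lies in every dense open set coded in $N$. The following is standard; compare the Kuratowski--Mycielski theorem \cite[19.1]{Ke}.

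\begin{fact}\label{fact:compact}
Let $K\in\K(\X)$ be Cohen over $N$. Then every point of $K$, and every pair of distinct points of $K$, is Cohen over $N$. In particular $K$ is the graph of a function, and $\dom K$ is nowhere dense and misses every closed nowhere dense set coded in $N$. If $K$ meets a box $U$, then $K\cap U$ is Cohen over $N$.
\end{fact}

\section{Iterations along ladders}\label{sec:iter}

\begin{definition}
A \emph{ladder function} is a function $L$ on a set of ordinals such that each $L(\delta)$ is a closed subset of $\delta$ of order type at most $\lambda$.
\begin{enumerate}
\item A \emph{branch} is an increasing continuous sequence $\seq{\gamma_i:i\le\eta}$ such that $L(\gamma_i)=\{\gamma_k:k<i\}$ for all $i\le\eta$.
\item Let $\cf\delta>\w$. We say that $L$ is \emph{settled at} $\delta$ if there is a club $D\subseteq\dom L$ of $\delta$ such that either
\begin{itemize}
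\item[(i)] $L(\gamma)=\emptyset$ for all $\gamma\in D$; or
\item[(ii)] $\delta\in\dom L$, $D\subseteq L(\delta)$, and $L(\gamma)=L(\delta)\cap\gamma$ for all $\gamma\in D$.
\end{itemize}
It is \emph{settled on} an interval if it is settled at every ordinal of uncountable cofinality in that interval.
\item Let $\dom L=\kappa$ and $\pi\colon\kappa\to V_\kappa$. The pair $(L,\pi)$ \emph{guesses} if for all $w\in V_\kappa$ and $h\colon\kappa\to V_\kappa$ there is a branch $\seq{\gamma_i:i\le\lambda}$ with $\pi(\gamma_0)=w\in V_{\gamma_0}$ and $\pi(\gamma_{i+1})=h(\gamma_i)\in V_{\gamma_{i+1}}$ for all $i<\lambda$.
\end{enumerate}
\end{definition}

The next proposition is proved in Section~\ref{sec:prep}.

\begin{proposition}\label{prop:prep}
There are models $V_1,V_2,V'$ as in Proposition~\ref{prop:main}\textup{(1)}, and $L,\pi\in V_1$, such that:
\begin{enumerate}
\item in $V_1$, $\kappa$ is inaccessible and $(L,\pi)$ guesses;
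\item in $V'$, $L$ is settled on $(0,\kappa]$;
\item in $V_2$ there is an elementary embedding $j$ of $V_1$ into an inner model $M_1=\{j(u)(\kappa):u\in V_1\}$, with critical point $\kappa$, such that $j(L)$ is settled on $(\kappa,j(\kappa)]$.
\end{enumerate}
\end{proposition}

Let $\theta>\lambda$ be inaccessible, let $L$ be a ladder function on $\theta$, and let $\pi\colon\theta\to V_\theta$. We define by simultaneous recursion a finite support iteration $\seq{\PP_\delta,\QQ_\delta}_{\delta<\theta}$, a set of \emph{active} ordinals, and a set $S\subseteq\theta$.

Every iterand is a name for a preorder whose underlying set is contained in the ground model and whose greatest element is $\emptyset$. We take $\PP_\xi*\QQ$ to consist of the pairs $(p,q)$ with $p\Vdash\check q\in\QQ$. With this convention the iteration remains an iteration in every outer model.

A \emph{label} is a pair $(\xi,\QQ)$, where $\xi$ is a successor ordinal and $\QQ$ is a $\PP_\xi$-name for an atomless forcing with a countable dense subset. Suppose that $\beta<\xi$ and that $\QQ_\beta$ is forced to be a suborder of $\QQ$. Then $\PP_\xi*\QQ$ contains two copies of $\PP_\beta*\QQ_\beta$. One is the initial segment $\PP_{\beta+1}$ of $\PP_\xi$. In the other, which we call $\RR_\beta$, the condition from $\QQ_\beta$ occupies the last coordinate. In this situation we say that the label \emph{continues} $\beta$ if:
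\begin{itemize}
\item[(a)] $\RR_\beta\lessdot\PP_\xi*\QQ$; and
\item[(b)] if $\beta\in S$, then the complete subalgebra generated by $\PP_{\beta+1}\cup\RR_\beta$ is countable over $\PP_{\beta+1}$ and countable over $\RR_\beta$.
\end{itemize}

\begin{definition}\label{def:active}
An ordinal $\delta<\theta$ is \emph{active} if every $\gamma\in L(\delta)$ is active and satisfies $L(\gamma)=L(\delta)\cap\gamma$, and one of the following holds.
\begin{enumerate}
\item $L(\delta)=\emptyset$, and $\pi(\delta)$ is a label $(\xi,\QQ)$ with $\xi<\delta$.
\item $L(\delta)$ has a greatest element $\beta$, and $\pi(\delta)$ is a label $(\xi,\QQ)$ which continues $\beta$, with $\xi<\delta$.
\item $L(\delta)$ is non-empty and has no greatest element, so that it is a club of $\delta$.
\end{enumerate}
In the first two cases we let $\QQ_\delta=\QQ$. In the third, $\QQ_\delta$ names the increasing union $\bigcup_{\gamma\in L(\delta)}\QQ_\gamma$. If $\delta$ is not active, we let $\QQ_\delta=\CC(\w)$. The set $S$ consists of the active ordinals of the third kind which have uncountable cofinality.
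\end{definition}

Note that $\PP_\delta\in V_\theta$ for $\delta<\theta$, and that every element of $S$ has cofinality at most~$\lambda$.

\begin{lemma}\label{lem:chain}\
\begin{enumerate}
\item If $\delta$ is active, then the suborders $\RR_\gamma=\PP_\gamma*\QQ_\gamma$ of $\RR_\delta=\PP_{\delta+1}$, for $\gamma\in L(\delta)\cup\{\delta\}$, form a continuous $\lessdot$-chain.
\item If $\delta\notin S$, then $\QQ_\delta$ is forced to be atomless and to have a countable dense subset. Hence $\PP_\delta\coh\PP_{\delta+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\gamma$ is the successor of $\beta$ in $L(\delta)\cup\{\delta\}$ and $\pi(\gamma)=(\xi,\QQ_\gamma)$, then $\RR_\beta\lessdot\PP_\xi*\QQ_\gamma\lessdot\RR_\gamma$. Continuity holds because supports are finite and we take unions at limit points.

(2) Only active ordinals of the third kind, with countable cofinality, need an argument. There $\QQ_\delta$ is the union of countably many $\QQ_\gamma$ with $\gamma$ of the second kind. By (1), conditions which are incompatible in $\QQ_\gamma$ remain so in $\QQ_\delta$.
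\end{proof}

\begin{proposition}\label{prop:quot}
Suppose that the iteration and the set $S$ have been defined from $L$ and $\pi$ in an inner model $N$. Let $\alpha\in\theta\setminus S$. Suppose that in the universe, $\PP_\alpha$ is c.c.c.\ and $L$ is settled on $(\alpha,\theta]$. Then $\PP_\alpha\coh\PP_\theta$.
\end{proposition}

\begin{proof}
Being a regular suborder, and being countable over a suborder, pass from $N$ to the universe. So Lemma~\ref{lem:chain} and properties (a) and (b) are available.

We first show that every limit ordinal $\delta\in(\alpha,\theta]\setminus S$ has a club disjoint from $S$. If $\cf\delta=\w$, use successor ordinals. Otherwise let $D$ witness that $L$ is settled at $\delta$. In case (i), $D\cap S=\emptyset$. In case (ii), $L(\delta)$ is a club of $\delta$, so $\delta\notin S$ means that some $\gamma\in L(\delta)$ is inactive or has $L(\gamma)\ne L(\delta)\cap\gamma$. The same $\gamma$ shows that every element of $D$ above $\gamma$ is inactive.

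We now prove, by induction on $\nu\in(\alpha,\theta]\setminus S$, that $\PP_{\alpha'}\coh\PP_\nu$ for all $\alpha'\in[\alpha,\nu)\setminus S$. In particular each such $\PP_\nu$ is c.c.c. If $\nu$ is a limit, apply Lemma~\ref{lem:coh}(1) along a club of $\nu$ which starts at $\alpha'$ and avoids $S$. If $\nu=\delta+1$ and $\delta\notin S$, use Lemma~\ref{lem:chain}(2).

Suppose that $\nu=\delta+1$ and $\delta\in S$. Choose $\gamma_0\in L(\delta)$ of the second kind above $\alpha'$. Then $\PP_{\alpha'}\coh\PP_{\gamma_0}\coh\RR_{\gamma_0}$. By Lemmas \ref{lem:chain}(1) and \ref{lem:coh}(1), it is enough to show that $\RR_\beta\coh\RR_\gamma$ whenever $\gamma_0\le\beta<\gamma$ and $\beta,\gamma$ are consecutive in $L(\delta)$.

Let $\pi(\gamma)=(\xi,\QQ_\gamma)$ and $\E=\PP_\xi*\QQ_\gamma$. The ordinals $\beta+1\le\xi<\gamma$ are below $\delta$ and outside $S$. By induction $\PP_\xi\coh\PP_\gamma$, and since $\QQ_\gamma$ is a $\PP_\xi$-name this gives $\E\coh\RR_\gamma$. Also $\PP_\xi\coh\E$. Using the induction hypothesis once more, we have
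\[ \PP_{\beta+1}\coh\E\coh\RR_\gamma\qquad\text{and}\qquad\RR_\beta\lessdot\E, \]
and $\E$ is c.c.c.

If $\beta\notin S$, then $\PP_\beta\coh\E$ and $\RR_\beta$ is countable over $\PP_\beta$. So $\RR_\beta\coh\RR_\gamma$ by Lemma~\ref{lem:coh}(4).

If $\beta\in S$, let $\A\lessdot\E$ be the algebra in (b). It is countable over $\PP_{\beta+1}$, so $\A\coh\RR_\gamma$ by Lemma~\ref{lem:coh}(4). It is countable over $\RR_\beta$, so $\RR_\beta\coh\RR_\gamma$ by Lemma~\ref{lem:coh}(3).
\end{proof}

From now on, $\PP=\PP_\kappa$ is the iteration defined in $V_1$ from the pair $(L,\pi)$ of Proposition~\ref{prop:prep}. Applying Proposition~\ref{prop:quot} in $V'$ with $\alpha=0$ gives Proposition~\ref{prop:main}(2). So $\PP$ is c.c.c.\ in $V'$, hence in $V_1$, and hence in $V_2$. A second application shows that in $V'$,
\begin{equation}\label{eq:tails}
\PP_\alpha\coh\PP\quad\text{for every }\alpha\in\kappa\setminus S.
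\end{equation}
The forcing $\PP$ has size $\kappa$ and adds reals at cofinally many stages, so over $V_1$ and over $V_2$ it forces $2^{\aleph_0}=\kappa$.

Guessing will be used in the following form.

\begin{lemma}\label{lem:rule}
Work in $V_1$. Let $\eta\le\lambda$ and let $w$ be a label. Consider a rule which assigns labels to branches. Say that a branch \emph{obeys} the rule if $\pi(\gamma_0)=w$ and each $\pi(\gamma_{k+1})$ is the label assigned to $\seq{\gamma_l:l\le k}$. Suppose that every obedient branch $\seq{\gamma_k:k\le i}$ of active ordinals, with $i<\eta$, is assigned a label in $V_\kappa$ which continues $\gamma_i$, and that $w\in V_\kappa$. Then there is an obedient branch $\seq{\gamma_i:i\le\eta}$ of active ordinals.
\end{lemma}

\begin{proof}
A branch is determined by its last term, so the rule is given by a function $h\colon\kappa\to V_\kappa$. Take a branch which guesses $w$ and $h$. By induction on $i\le\eta$, each $\gamma_i$ is active. The requirement $\xi<\gamma_i$ holds because the label lies in $V_{\gamma_i}$.
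\end{proof}

\section{Obtaining Cohen measurability}\label{sec:meas}

We prove Proposition~\ref{prop:main}(3), by the usual argument (compare \cite[Section 5]{GS}). Let $j\colon V_1\to M_1$ be as in Proposition~\ref{prop:prep}. In $M_1$, $j(\PP)$ is the iteration defined from $j(L)$ and $j(\pi)$. Its initial segment of length $\kappa$ is $\PP$, and $j$ is the identity on $\PP$. Since $\cf\kappa>\lambda$, we have $\kappa\notin j(S)$. By Proposition~\ref{prop:quot}, $\PP\coh j(\PP)$ in $V_2$.

Let $G\subseteq\PP$ be generic over $V_2$. In $V_2[G]$, the completion $\B$ of $j(\PP)/G$ is a Cohen algebra. Forcing with it adds a generic $G^*\supseteq G$ for $j(\PP)$, and lifts $j$ to $j^*\colon V_1[G]\to M_1[G^*]$. Every $\kappa$-sequence of subsets of $\kappa$ in $V_2[G]$ belongs to $V_1[G]$. Therefore
\[ \psi(A)=[\![\,\kappa\in j^*(A)\,]\!] \]
defines in $V_2[G]$ a homomorphism $\psi\colon\mathcal P(\kappa)\to\B$ which preserves unions of fewer than $\kappa$ sets.

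Each $q\in j(\PP)$ is $j(u)(\kappa)$ for some $u\colon\kappa\to\PP$ in $V_1$, and then $\psi(\{\alpha:u(\alpha)\in G\})=[\![\,q\in G^*\,]\!]$. So the range of $\psi$ is dense. It is also closed under countable joins, and $\B$ is c.c.c., so $\psi$ is onto. Its kernel witnesses that $\kappa$ is Cohen measurable.

\section{Continuity on large sets}\label{sec:cont}

We prove Proposition~\ref{prop:main}(4). Let $G\subseteq\PP$ be generic over $V'$, and let $W_\alpha=V_1[G\cap\PP_\alpha]$ for $\alpha\le\kappa$. As $G$ can be chosen to contain any given condition, whatever we prove about $W_\kappa$ is forced over $V_1$. We work in $W_\kappa$, except when we choose names. A \emph{reading} is a continuous function defined on a dense $G_\delta$ subset of $\X$.

\begin{lemma}\label{lem:read}
Let $\alpha\in\kappa\setminus S$.
\begin{enumerate}
\item A subset of a Polish space which is non-meagre in $W_\alpha$ is non-meagre in $W_\kappa$.
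\item Every $z\in\X$ equals $\Phi(y)$, for some reading $\Phi$ coded in $W_\alpha$ and some $y\in\X$ which is Cohen over $W_\alpha$.
\item If $x\in2^\w$ is Cohen over $W_\alpha$, then every $z\in2^\w$ equals $\Phi(x,y)$, for some reading $\Phi$ coded in $W_\alpha$ and some $y$ such that $(x,y)$ is Cohen over $W_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forcing $\PP$ is c.c.c.\ in $V'$, and $V'$ has no new countable sequences of ordinals. So $N=V'[G\cap\PP_\alpha]$ has the same reals as $W_\alpha$, and $V'[G]$ has the same reals as $W_\kappa$. By \eqref{eq:tails}, $V'[G]$ is a Cohen extension of $N$. Now (1) and (2) are familiar properties of Cohen extensions.

For (3), take a Cohen real $r$ over $N$ with $x,z\in N[r]$, and a Cohen real $r'$ over $N[r]$. Then $N[r,r']$ is an extension of $N[x]$ by a countable atomless forcing. So it equals $N[x][y]$ for a Cohen real $y$ over $N[x]$, and $z$ can be read from $(x,y)$.
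\end{proof}

Call $Y\subseteq\X$ \emph{large} if for every $\alpha<\kappa$ it contains a point which is Cohen over $W_\alpha$.

\begin{lemma}\label{lem:large}\
\begin{enumerate}
\item Suppose that a real $r_\alpha\in W_\alpha$ is given for every $\alpha<\kappa$ with $\cf\alpha>\lambda$. Then $\alpha\mapsto r_\alpha$ is constant on an unbounded set.
\item If $Y$ is large, then there is a box $U_0$ such that $Y\cap U$ is large for every box $U\subseteq U_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the c.c.c., each $r_\alpha$ lies in $W_\beta$ for some $\beta<\alpha$. Apply Fodor's lemma, and recall that $W_\beta$ has fewer than $\kappa$ reals.

(2) Otherwise the boxes $U$ for which $Y\cap U$ is not large have a dense union. Choose $\alpha$ such that this union is coded in $W_\alpha$ and none of these countably many sets $Y\cap U$ has a Cohen point over $W_\alpha$. Then $Y$ has no such point either.
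\end{proof}

\subsection{Ladders of length $\lambda$}

\begin{lemma}\label{lem:long}
Let $U$ be a box, let $Y\subseteq U$ be large, and let $\alpha<\kappa$. There is a compact $K\subseteq U$, Cohen over $W_\alpha$, with $|K\cap Y|\ge\lambda$.
\end{lemma}

\begin{proof}
Fix a name for $Y$. By mixing, we may assume that it is forced to be large.

Let $\Omega$ be the set of non-empty, finite, strictly increasing sequences of natural numbers. For $i\le\lambda$ put
\[ a_i=\{u\in\Omega:u(|u|-1)<s_i(|u|-1)\},\qquad d_i=\{s_i\rest(n+1):n<\w\}. \]
These two sets are disjoint. Their union has finitely many members of each length, and so it is co-infinite. It also follows that $a_k\cup d_k\subseteq^*a_i$ when $k<i$.

We describe a rule for Lemma~\ref{lem:rule}, with $\eta=\lambda$. Along the branch we choose names for functions $z_i\colon a_i\cup d_i\to4$ such that $z_k\subseteq^*z_i$ for $k<i$; here functions are regarded as sets of pairs. The iterand at $\gamma_i$ will be
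\[ \QQ^i=\{e: e\text{ is a partial function from }\Omega\text{ to }4,\text{ and }e=^*\emptyset\text{ or }e=^*z_k\text{ for some }k<i\}, \]
ordered by reverse inclusion. An infinite condition is coded in the ground model by $k$ and the finite set $e\mathbin{\triangle}z_k$.

We record some properties of $\QQ^i$. A generic filter has as its union a total function $c$, with $z_k\subseteq^*c$ for all $k<i$, and it consists of the conditions contained in $c$. We then call $c$ generic. A finite modification of a generic function is generic, since permuting the values at finitely many points is an automorphism of $\QQ^i$. Finally, if $a\subseteq\Omega$ almost contains $\dom z_k$ for all $k<i$, then
\begin{equation}\label{eq:factor}
\QQ^i\cong\{e\in\QQ^i:\dom e\subseteq a\}\times\Fn(\Omega\setminus a,4).
\end{equation}

The first label is $(\alpha+1,\QQ^0)$. At a limit $i$, Definition~\ref{def:active} automatically gives the iterand $\QQ^i$. Suppose that we have reached $\beta=\gamma_i$. Let $c_i$ be the generic function added at stage $\beta$ of the iteration. Choose a name $y_i$ for an element of $Y\subseteq4^\w$ which is Cohen over $W_{\beta+1}$. We may take it to be a $\PP_\xi$-name for a successor ordinal $\xi\in(\beta,\kappa)$. Define
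\[ z_i\rest a_i=c_i\rest a_i,\qquad z_i(s_i\rest(n+1))=y_i(n). \]
Then $z_k\subseteq^*z_i$ for $k<i$. The forcing $\QQ^{i+1}$ is atomless, and $\{e:e=^*z_i\}$ is a countable dense subset of it. The rule assigns the label $(\xi,\QQ^{i+1})$.

We check that this label continues $\beta$. Let $c$ be $\QQ^{i+1}$-generic over $W_\xi$. Up to a finite change, $c\rest d_i$ is a copy of $y_i$, so it is Cohen over $W_{\beta+1}$ and lies in $W_\xi$. By \eqref{eq:factor} for $\QQ^{i+1}$, the restriction of $c$ to $\Omega\setminus(a_i\cup d_i)$ is Cohen over $W_\xi$. Hence $c\rest(\Omega\setminus a_i)$ is Cohen over $W_{\beta+1}=W_\beta[c_i]$. Since $c\rest a_i=^*c_i\rest a_i$, \eqref{eq:factor} shows that $c$ is $\QQ^i$-generic over $W_\beta$. This gives (a).

For (b), let $N=W_\beta[c_i\rest a_i]=W_\beta[c\rest a_i]$. The restrictions of $c_i$ and $c$ to $\Omega\setminus a_i$ are mutually Cohen over $N$. So $W_\beta[c_i,c]$ is an extension by one Cohen real of each of $W_\beta[c_i]$ and $W_\beta[c]$. These three models are the extensions given by the algebra in (b), by $\PP_{\beta+1}$, and by $\RR_\beta$. As $\PP_\xi*\QQ^{i+1}$ is c.c.c., (b) follows.

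Now take an obedient branch $\seq{\gamma_i:i\le\lambda}$ of active ordinals, and let $c_\lambda$ be the function added at its top. By Lemma~\ref{lem:chain}(1), $c_\lambda$ is generic for $\QQ^0=\Fn(\Omega,4)$ over $W_{\gamma_0}\supseteq W_\alpha$. For each $i<\lambda$ there are a finite modification $c$ of $c_\lambda$ and an $m<\w$ such that for all $n$,
\[ c(s_i\rest(n+1))=y_i(n)\qquad\text{and}\qquad s_i(n)\le s_\lambda(n)+4n+m. \]
As $\cf\lambda>\w$, a single pair $(c,m)$ works for $\lambda$ many $i$. Let $T$ be the tree of all $u\in\Omega$ with $u(n)\le s_\lambda(n)+4n+m$ for every $n<|u|$. It is finitely branching, and each node has at least four immediate successors. Put
\[ K=\{\seq{c(s\rest(n+1)):n<\w}: s\text{ is an infinite path through }T\}. \]
This set is compact and contains $y_i$ for $\lambda$ many $i$. The $y_i$ are distinct, as each is Cohen over a model containing the earlier ones.

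To see that $K$ is Cohen over $W_\alpha$, note that $\K(4^\w)$ has a base of sets $[A]=\{K':\{y\rest n:y\in K'\}=A\}$, where $\emptyset\ne A\subseteq4^n$. Any condition in $\Fn(\Omega,4)$ extends to one which, for some $n\ge1$, is defined on exactly those nodes of $T$ that have length at most $n$. This condition forces $K\in[A]$ for some $A\subseteq4^n$. Suppose that $[A']\subseteq[A]$, where $A'\subseteq4^{n'}$ and $n'\ge n$. Since each node has at least four successors, we can assign values level by level so that the sequences read along the nodes of length $n'$ are exactly the members of $A'$. By genericity, $K$ lies in every dense open set coded in $W_\alpha$.

Finally, replace $K$ by $K\cap U$, using Fact~\ref{fact:compact}.
\end{proof}

\subsection{Ladders of length $\w_1$}

The forcing in the next proof is modelled on that of \cite{Sh}, with compact sets in place of points.

\begin{lemma}\label{lem:short}
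Suppose that $Y\cap U$ is large for every box $U$. Then there is a continuous $g\colon2^\w\to2^\w$ such that $\{x:(x,g(x))\in Y\}$ has at least $\lambda$ points in every non-meagre Borel set.
\end{lemma}

\begin{proof}
Fix a name for $Y$ which is forced to satisfy the hypothesis. Let $\seq{U_i:i<\w_1}\in V_1$ list each box uncountably often. We describe a rule with $\eta=\w_1$.

On reaching $\beta=\gamma_i$, use Lemma~\ref{lem:long} to choose a name for a compact $K_i\subseteq U_i$, Cohen over $W_\beta$, with $|K_i\cap Y|\ge\lambda$. Its code has a $\PP_\xi$-name for some successor $\xi\in(\beta,\kappa)$. By Fact~\ref{fact:compact}, the sets $K_i$ are graphs of functions with pairwise disjoint, nowhere dense domains.

Let $\QQ^i$ consist of the pairs $(O,F)$ such that $O\subseteq\X$ is clopen, $\dom O=2^\w$, $F\subseteq i$ is finite, and $K_k\subseteq O$ for all $k\in F$. A stronger condition has a smaller $O$ and a larger $F$. (The greatest condition is coded by $\emptyset$.) The first label is $(1,\QQ^0)$, and at $\gamma_i$ the rule assigns $(\xi,\QQ^{i+1})$. Thus the iterand at $\gamma_i$ is $\QQ^i$.

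Given $(O,F)$, every box inside $O$ contains a box $[\s]\times[\tau]$ such that $[\s]$ misses $\dom K_k$ for all $k\in F$. We can then \emph{narrow} $O$ to that box, by removing its other points over $[\s]$. In particular each $\QQ^i$ is atomless. It is countable when $i<\w_1$. For such $i$ we have $\gamma_i\notin S$, so only (a) needs to be checked.

Let $\mathcal V$ be the forcing of non-empty basic open subsets of $\K(2^\w)$.

\smallskip
\noindent\emph{Claim.} Let $D\in W_\beta$ be dense open in $\mathcal V\times\QQ^i$. Suppose that $(O,F)\in\QQ^i$ and $K_i\subseteq O$. Then there is $(\mathcal U,(O',F'))\in D$ with $(O',F')\le(O,F)$, $K_i\subseteq O'$ and $\dom K_i\in\mathcal U$.
\smallskip

The compact sets which satisfy this conclusion in place of $K_i$ form an open set coded in $W_\beta$. It is enough to show that this set is dense in $\{K:K\subseteq O\}$. So let $B_1,\dots,B_m\subseteq O$ be boxes. We look for a suitable $K\subseteq\bigcup_lB_l$ which meets every $B_l$.

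After shrinking the boxes, we may assume that $B_l=[\s_l]\times[\tau_l]$, where the sets $[\s_l]$ are pairwise disjoint and miss $\dom K_k$ for $k\in F$. Narrow $O$ to all of these boxes, obtaining $O_0$. Choose $(\mathcal U,(O',F'))\in D$ with $(O',F')\le(O_0,F)$, such that every member of $\mathcal U$ is contained in $\bigcup_l[\s_l]$ and meets each $[\s_l]$. Take a finite set in $\mathcal U$, and over each of its points choose a point of $O'$. The chosen points form the required $K$. This proves the claim.

Let $H$ be $\QQ^{i+1}$-generic over $W_\xi$. Then $H\cap\QQ^i$ is a filter, since $i$ can be deleted from the second coordinate of any condition. Let $D_0\in W_\beta$ be dense open in $\QQ^i$. Every $(O,F)\in\QQ^{i+1}$ is compatible with a member of $D_0$. This is clear if $i\notin F$, and otherwise it follows from the claim for $\mathcal V\times D_0$ and $(O,F\setminus\{i\})$. So $H\cap\QQ^i$ is generic over $W_\beta$, and (a) holds.

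Say that $i$ is \emph{used} by $H$ if $i\in F$ for some $(O,F)\in H$. The claim, a density argument and the product lemma give:
\begin{equation}\label{eq:used}
\text{if $i$ is used by $H$, then $\dom K_i$ is Cohen over }W_{\gamma_i}[H\cap\QQ^i].
\end{equation}

Now take an obedient branch of active ordinals, with top $\delta=\gamma_{\w_1}$. Let $H\subseteq\QQ^{\w_1}$ be the filter added at stage $\delta$. By Lemma~\ref{lem:chain}(1), each $H\cap\QQ^{i+1}$ is generic over $W_{\gamma_{i+1}}$, so \eqref{eq:used} holds for this $H$ and all $i<\w_1$. By the same lemma and the c.c.c., every real of $W_{\delta+1}$ lies in $W_{\gamma_i}[H\cap\QQ^i]$ for all sufficiently large $i<\w_1$.

For any condition $(O,F)$, the set $\bigcup_{k\in F}K_k$ is the graph of a continuous function on a compact set. So, using a fine enough clopen partition of $2^\w$, we can shrink $O$ to make all of its vertical sections as small as we like. Hence $g=\bigcap\{O:(O,F)\in H\}$ is a compact set whose vertical sections are singletons. That is, $g$ is a continuous function on $2^\w$. It contains $K_i$ whenever $i$ is used.

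Fix $\s\in2^{<\w}$. For every condition $(O,F)$ there are uncountably many $i$ with $U_i\subseteq O\cap([\s]\times2^\w)$, and any of them can be added to $F$. So uncountably many $i$ contribute to
\[ \mathcal A_\s=\{\dom K_i: i\text{ is used and }\dom K_i\subseteq[\s]\}. \]
By \eqref{eq:used}, $\mathcal A_\s$ is a non-meagre subset of $\K(2^\w)$ in $W_{\delta+1}$. By Lemma~\ref{lem:read}(1) it is non-meagre in $W_\kappa$.

Let $B\in W_\kappa$ be a non-meagre Borel set, and choose $\s$ with $[\s]\setminus B$ meagre. The compact sets which miss a given meagre set form a comeagre subset of $\K(2^\w)$. So $\dom K_i\subseteq B$ for some used $i$. The points of $K_i\cap Y$ lie on $g$, and there are at least $\lambda$ of them.
\end{proof}

\subsection{The continuous restrictions}

We first prove statement (1) of Theorem~\ref{thm:main} in $W_\kappa$. Let $f\colon2^\w\to2^\w$ and $\s_0\in2^{<\w}$. For each $\alpha<\kappa$ with $\cf\alpha>\lambda$, choose $x_\alpha\in[\s_0]$ which is Cohen over $W_\alpha$. Such an $\alpha$ is not in $S$, so we can write $f(x_\alpha)=\Phi_\alpha(x_\alpha,y_\alpha)$ as in Lemma~\ref{lem:read}(3). By Lemma~\ref{lem:large}(1), one reading $\Phi$ occurs unboundedly often. Thus
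\[ Y=\{(x,y)\in\dom\Phi:x\in[\s_0]\text{ and }\Phi(x,y)=f(x)\} \]
is large. Let $[\s]\times[\tau]$ be a box given by Lemma~\ref{lem:large}(2); necessarily $\s$ extends $\s_0$. Identifying this box with $\X$, we obtain from Lemma~\ref{lem:short} a continuous $g\colon[\s]\to[\tau]$ such that $D_\s=\{x:(x,g(x))\in Y\}$ has at least $\lambda$ points in every non-meagre Borel subset of $[\s]$. On $D_\s$ we have $f(x)=\Phi(x,g(x))$, so $f\rest D_\s$ is continuous.

The strings $\s$ obtained in this way are dense. Take a maximal antichain of them, and let $D$ be the union of the corresponding sets $D_\s$. These are relatively open in $D$, so $f\rest D$ is continuous. Every non-meagre Borel set is non-meagre in $[\s]$ for some $\s$ in the antichain, and so it contains at least $\lambda$ points of $D$.

For statement (2), let $|X|=\kappa$ and $f\colon X\to2^\w$. For each $\alpha$ as above choose $x_\alpha\in X\setminus W_\alpha$, and write $(x_\alpha,f(x_\alpha))=\Phi_\alpha(y_\alpha)$ as in Lemma~\ref{lem:read}(2). Let $\Phi^0_\alpha$ be the first coordinate of $\Phi_\alpha$. As $x_\alpha\notin W_\alpha$, the point $y_\alpha$ lies in no box on which $\Phi^0_\alpha$ is constant. Being Cohen, it lies in a box $U_\alpha$ which contains no such box.

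By Lemma~\ref{lem:large}(1), one pair $(\Phi,U)$ occurs unboundedly often. So $Y=\{y\in U\cap\dom\Phi:\Phi(y)\in f\}$ is large. By Lemma~\ref{lem:long} there is a compact $K\subseteq U$ with $|K\cap Y|\ge\lambda$ which is Cohen over a model containing the code of $\Phi$. The pairs in $U^2$ on which $\Phi^0$ takes equal values form a nowhere dense set. So by Fact~\ref{fact:compact}, $K\subseteq\dom\Phi$ and $\Phi^0$ is injective on $K$. Thus $\Phi[K]$ is the graph of a continuous function on a compact set, and it agrees with $f$ at $\lambda$ many points. Composing it with a retraction of $2^\w$ onto its domain completes the proof.

\section{The preparation}\label{sec:prep}

We prove Proposition~\ref{prop:prep}. The use of Easton domains, and of a further forcing which shoots clubs above $\kappa$, is adapted from \cite[Section 7]{GS}, where several of the ideas are credited to \cite{GiS}.

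Work in $V$. Let $I$ be the class of inaccessible cardinals above $\lambda$. A set of ordinals is \emph{Easton} if it is bounded below every member of $I$.

\begin{definition}
Let $\alpha<\beta$ with $\beta\in I$. The forcing $\LL[\alpha,\beta)$ consists of the ladder functions $p$ such that $\dom p$ is an Easton subset of $[\alpha,\beta)$ which contains all its limit points, and $p$ is settled at each of these limit points that has uncountable cofinality. It is ordered by reverse inclusion.

The forcing $\TT[\alpha,\beta)$ consists of the pairs $(p,\seq{d_\mu:\mu\in I\cap(\alpha,\beta]})$ such that $p\in\LL[\alpha,\beta)$ and each $d_\mu$ is a closed bounded subset of $\mu$ on which $p$ is defined and has value $\emptyset$. A stronger condition extends $p$ and end-extends each $d_\mu$.
\end{definition}

The first coordinate is a projection from $\TT[\alpha,\beta)$ onto $\LL[\alpha,\beta)$.

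Let $\seq{p_k:k<i}$ be a decreasing sequence in $\LL[\alpha,\beta)$ of limit length, and let $u_i=\bigcup_{k<i}\dom p_k$. A limit point of $u_i$ which is not in $u_i$ is called \emph{new at} $i$. The \emph{plain limit} of the sequence extends $\bigcup_{k<i}p_k$ by giving the value $\emptyset$ to every new point. If $i\le\lambda$ and the ordinals $\gamma_k=\max\dom p_k$ form an increasing continuous sequence, we also define the \emph{branch limit}. It differs from the plain limit only at $\sup u_i$, where it takes the value $\{\gamma_k:k<i\}$.

\begin{lemma}\label{lem:limits}
Let $\eta$ be a limit ordinal smaller than the least member of $I$ above $\alpha$, and let $\seq{p_i:i<\eta}$ be decreasing in $\LL[\alpha,\beta)$. If $p_i$ is the plain limit of its predecessors for every limit $i<\eta$, then the plain limit of the whole sequence is a condition. The same holds for branch limits when $\eta\le\lambda$.
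\end{lemma}

\begin{proof}
The closure of $u_\eta$ is Easton, by the bound on $\eta$. Let $\delta$ be a limit point of $u_\eta$ of uncountable cofinality. If $\delta$ is a limit point of some $\dom p_i$, then $p_i$ is already settled at $\delta$. If we are taking branch limits and $\delta=\sup u_\eta$, then $\{\gamma_i:i<\eta\text{ is a limit}\}$ witnesses (ii).

In the remaining case, the ordinals $\delta_i=\sup\bigcup_{k<i}(\delta\cap\dom p_k)$ are below $\delta$, and they form a continuous non-decreasing sequence with limit $\delta$. For a club of limit ordinals $i<\eta$ we have $\delta_k<\delta_i$ for all $k<i$, and then $\delta_i$ is new at $i$. If we are taking branch limits, then also $\delta_i<\delta<\sup u_i$ for all large $i$. So $p_i(\delta_i)=\emptyset$ for a club of $i$, and (i) holds.
\end{proof}

\begin{lemma}\label{lem:T}
The forcing $\TT[\alpha,\beta)$ adds no sequence of ordinals whose length is less than the least member of $I$ above $\alpha$. It forces that the generic ladder function has domain $[\alpha,\beta)$ and is settled on $(\alpha,\beta]$.
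\end{lemma}

\begin{proof}
Call a condition \emph{tight} if every $d_\mu$ is non-empty and $\max d_\mu=\max(\dom p\cap\mu)$. Any condition has a tight extension. For each $\mu$, give the value $\emptyset$ to $\max(\{\alpha\}\cup(\dom p\cap\mu))+1$, and add this ordinal to $d_\mu$. This creates no new limit points of the domain.

Consider a decreasing sequence of limit length, short enough for Lemma~\ref{lem:limits}, which is tight at successor stages and whose first coordinates take plain limits. Let $p$ be the plain limit of the first coordinates. If the union of the sets $d_\mu$ along the sequence has no greatest element, then by tightness its supremum is a new point, and $p$ has value $\emptyset$ there. So $p$, with the closures of these unions, is a lower bound for the sequence. Since we may enter a dense open set at each successor stage, the first assertion follows.

Any single ordinal in $[\alpha,\beta)$ can be added to the domain of a condition. By doing so and then tightening, we see that the generic function is total, and that it satisfies (i) at each $\mu\in I\cap(\alpha,\beta]$.

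Let $\delta\in(\alpha,\beta)\setminus I$ have uncountable cofinality, and suppose that $\dom p$ is bounded below $\delta$. There is an Easton club $D$ of $\delta$ lying above $\alpha$ and above $\dom p\cap\delta$. Indeed, if $I$ is bounded below $\delta$, take a final segment of $\delta$. If not, then $\delta$ is singular, and we take a club of order type $\cf\delta$ which starts above $\cf\delta$. Extend $p$ by the value $\emptyset$ on $D$, and also at $\delta$ if it is not yet defined there. Thus the conditions which are settled at $\delta$ are dense.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prep}]
Let $V'$ be an extension of $V$ by $\TT[0,\kappa)$. Let $G_0\subseteq\LL[0,\kappa)$ be the projected generic filter, $L=\bigcup G_0$, and $V_1=V[G_0]$. By Lemma~\ref{lem:T}, $V'$ has no new $\lambda^+$-sequences of ordinals, and (2) holds.

Let $j\colon V\to M$ be the ultrapower by a normal measure on $\kappa$, and let $\TT=\TT[\kappa,j(\kappa))^M$. Let $H\subseteq\TT$ be generic over $V_1$, and put $V_2=V_1[H]$.

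The construction in the proof of Lemma~\ref{lem:T} can be run in $V$ for $\kappa+1$ steps, because $M$ is closed under $\kappa$-sequences and so contains all its initial segments. Hence $V[H]$ has no new $\kappa$-sequences of ordinals. Since $|\LL[0,\kappa)|=\kappa$, every $\kappa$-sequence of ordinals in $V_2=V[H][G_0]$ has in $V[H]$ a name which is a subset of $V$ of size at most $\kappa$. This name is in $V$, so the sequence is in $V_1$.

In $M$, restriction gives $j(\LL[0,\kappa))\cong\LL[0,\kappa)\times\LL[\kappa,j(\kappa))$, and $j$ fixes every element of $\LL[0,\kappa)$. Let $H_0$ be the projection of $H$ to $\LL[\kappa,j(\kappa))^M$. Then $j$ lifts to
\[ j\colon V_1\to M_1=M[G_0\times H_0], \]
and every element of $M_1$ has the form $j(u)(\kappa)$. We have $j(L)=L\cup\bigcup H_0$. By Lemma~\ref{lem:T} in $M$, this function is settled on $(\kappa,j(\kappa)]$ in $V_2$, with witnesses in $M[H]$. This proves (3). As $V_1$ and $V_2$ have the same subsets of $\kappa$, the embedding also shows that $\kappa$ is measurable in $V_2$. So $\kappa$ is inaccessible in $V_1$.

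It remains to find $\pi$. Fix $\pi_0\colon\kappa\to\kappa$ in $V$ with all fibres unbounded. Fix a name for a bijection $\varphi\colon\kappa\to V_\kappa$ in $V_1$, and let $\pi=\varphi\circ\pi_0$.

Given a condition in $\LL[0,\kappa)$ and names for $w$ and $h$, we build in $V$ a decreasing sequence $\seq{p_i:i\le\lambda}$ below that condition, with $\gamma_i=\max\dom p_i$. To obtain $p_{i+1}$, first extend $p_i$ to decide the ordinal $\zeta=\varphi^{-1}(h(\gamma_i))$ and the rank of $h(\gamma_i)$. Choose $\gamma_{i+1}\in\pi_0^{-1}\{\zeta\}$ above this rank and above the domain of the extension, and give it the value $\{\gamma_k:k\le i\}$. The condition $p_0$ is obtained in the same way from $w$, with $p_0(\gamma_0)=\emptyset$. At limit stages take branch limits, which are conditions by Lemma~\ref{lem:limits}. Then $p_\lambda$ forces that $\seq{\gamma_i:i\le\lambda}$ is a branch which guesses $w$ and $h$. By density, (1) holds.
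\end{proof}

This completes the proof of Proposition~\ref{prop:main}.

\section{Upper bounds}\label{sec:limit}

A \emph{Borel chain} of length $\theta$ is a sequence $\seq{(x_i,B_i):i<\theta}$ of points and Borel subsets of $2^\w$ such that $x_i\in B_k$ if and only if $i<k$. The next lemma is Kunen's argument from \cite{Ku}.

\begin{lemma}\label{lem:Kunen}
If $2^{\aleph_0}=\mu$, then no extension by a Cohen algebra contains a Borel chain of length $\mu^+$.
\end{lemma}

\begin{proof}
Suppose that $p$ forces that there is one. For each $i$, choose names for $x_i$ and for a code of $B_i$ with a countable support containing $\dom p$. Since $\mu^{\aleph_0}=\mu$, we may assume that the supports form a $\Delta$-system and that the names are isomorphic over its root. Then for $i<k$, some permutation of the coordinates fixes $p$ and exchanges the $i$th and $k$th names. As $p$ forces $x_i\in B_k$, it also forces $x_k\in B_i$, a contradiction.
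\end{proof}

Suppose now that $\kappa=2^{\aleph_0}$ is Cohen measurable in a universe $V$. The witnessing ideal is $\kappa$-complete and $\aleph_1$-saturated, and it contains all singletons. We use the standard consequences of this (see \cite[Chapter 22]{Je} and \cite{Fo}). The cardinal $\kappa$ is weakly inaccessible. Forcing with the quotient algebra gives an extension $V[G]$ and an elementary embedding $j\colon V\to M\subseteq V[G]$ with critical point $\kappa$, where $M$ is transitive and closed under $\kappa$-sequences in $V[G]$. In particular $j(\kappa)>\kappa^+$, and $j$ fixes every set of fewer than $\kappa$ reals. In our case $V[G]$ is a Cohen extension of~$V$.

\begin{lemma}\label{lem:SZ}
There are $f\colon2^\w\to2^\w$ and an injective enumeration $\seq{x_\alpha:\alpha<\kappa}$ of $2^\w$ with the following property. If $f$ is continuous on $D$, then for every $\alpha<\kappa$ there is an $F_\s$ set $B_\alpha$ with $D\cap B_\alpha=D\cap\{x_\beta:\beta<\alpha\}$.
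\end{lemma}

\begin{proof}
We start with a covering property, related to the weak Freese--Nation property of Cohen extensions \cite{FKS}.
\begin{itemize}
\item[$(*)$] For every $Y\subseteq\X$ of size less than $\kappa$ there is a family $\mathcal F(Y)$ of fewer than $\kappa$ closed sets such that, for every closed $K\subseteq\X$, the set $K\cap Y$ is covered by countably many members of $\mathcal F(Y)$ which are subsets of $K$.
\end{itemize}
Since $j(Y)=Y$, it is enough to find such a family in $M$, of size less than $j(\kappa)$. Take the $\kappa$ many closed sets which are coded in $V$; this family belongs to $M$. A closed set $K\in M$ is coded in $V[r]$ for a single Cohen real $r$. Let $\dot K$ be a name for it, and for $\s\in2^{<\w}$ let $K^\s$ be the closure of $\{y\in Y:\s\Vdash y\in\dot K\}$. The sets $K^\s$ for $\s\subset r$ are coded in $V$, are contained in $K$, and cover $K\cap Y$. This proves $(*)$.

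Fix any injective enumeration $\seq{x_\alpha:\alpha<\kappa}$ of $2^\w$. We define $f$ by recursion, in the manner of \cite{SZ}. Let $Y_\alpha=\{(x_\beta,f(x_\beta)):\beta<\alpha\}$. Choose $f(x_\alpha)$ so that no $K'\in\bigcup_{\beta\le\alpha}\mathcal F(Y_\beta)$ has $K'_{x_\alpha}=\{f(x_\alpha)\}$. As $\kappa$ is regular, fewer than $\kappa$ values are excluded.

Suppose that $f\rest D$ is continuous, and let $K$ be the closure of its graph. Then $K_x=\{f(x)\}$ for all $x\in D$. Given $\alpha$, cover $K\cap Y_\alpha$ by countably many sets $K^n\in\mathcal F(Y_\alpha)$ with $K^n\subseteq K$. Let $B_\alpha=\bigcup_n\dom K^n$. This set contains every $x_\beta\in D$ with $\beta<\alpha$. Conversely, if $x_\beta\in D\cap\dom K^n$, then $K^n_{x_\beta}=\{f(x_\beta)\}$. By the choice of $f(x_\beta)$ this implies $\beta<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
(1) Let $f$ be given by Lemma~\ref{lem:SZ}. If $f$ is continuous on a set of size $\theta$, then that lemma yields a Borel chain of length $\theta$. By Lemma~\ref{lem:Kunen} there is no Borel chain of length $\kappa^+$ in $V[G]$, and so there is none in $M$. Since $\kappa^+<j(\kappa)$, elementarity gives a cardinal $\theta<\kappa$ such that $V$ has no Borel chain of length $\theta$.

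Suppose that $f$ is continuous on a Luzin set $D$ of size $\aleph_2$, so that $D$ meets every meagre set in a countable set. After discarding at most $\aleph_1$ points, every open set which meets $D$ does so in $\aleph_2$ points. Choose $\alpha$ with $|D\cap B_\alpha|=\aleph_1$. Some closed subset of $B_\alpha$ contains uncountably many points of $D$. Its boundary is nowhere dense, so its interior meets $D$. This gives $|D\cap B_\alpha|=\aleph_2$, a contradiction.

(2) The model $V[G]$ contains at least $\kappa^+$ reals, so $G$ adds more than $\kappa$ Cohen reals. Let $f$ map $X$ injectively to these Cohen reals. Then $f\in M$. If $f\rest D$ is continuous, then for $x\in D$ the value $f(x)$ can be computed from $x$ and the closure of the graph of $f\rest D$. This closure is coded using countably many coordinates of $G$, so $D$ is countable. Since $j(X)=X$, elementarity gives such a function in $V$.
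\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
Return to the models of Proposition~\ref{prop:main}, and suppose that $\lambda^{\aleph_0}=\lambda$ in the original ground model. Then $2^{\aleph_0}=\lambda$ in $V'$, and $\lambda^+$ is preserved there. By Proposition~\ref{prop:main}(2) and Lemma~\ref{lem:Kunen}, there is no Borel chain of length $\lambda^+$ in $(V')^\PP$. So there is none in $V_1^\PP$, and hence none in $V_2^\PP$. The continuum is Cohen measurable in $V_2^\PP$, so Lemma~\ref{lem:SZ} applies in that model. The function it provides is continuous on no set of size $\lambda^+$.
\end{proof}

\end{document}
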